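\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the planar B\l{}ocki and $L^p$-Mahler conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrantonis and Rubinstein proved that, for every $p\in(0,\infty)$, the
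$L^p$-Mahler volume of planar convex bodies is minimized by a triangle, and
by a square if the bodies are symmetric. For $p=1$ these are B\l{}ocki's
conjecture on Bergman kernels of tube domains in $\C^2$ and its non-symmetric
version. We give a short proof whose only non-elementary ingredient is
Pr\'ekopa's theorem on marginals. It still slides a vertex of a polygon while
translating the polygon, but the direction of this motion now comes from the
fact that two open convex sets in the plane cannot surround a point outside
them. This replaces the balancing argument of Meyer--Reisner, and no theory
of $L^p$-polar bodies is needed. The method also determines the equality
cases, and the limit $p\to0$ recovers the sharp planar bounds for the
isotropic constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is a pair of sharp inequalities for planar convex
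bodies, due to Mastrantonis--Rubinstein \cite{MR24}, which contain the sharp
lower bounds for Bergman kernels of convex tube domains in $\C^2$. Our aim is
to prove them with as few tools as possible. The complete proof is in
Sections \ref{PrelimSec}--\ref{NonSymSec}. The last two sections are
supplements.

\subsection{B\l{}ocki conjectures}

A convex body $K\subset\R^n$ is a compact convex set with non-empty interior.
We write $|K|$ for its volume and call it symmetric if $K=-K$. Let $\B_{T_K}$
be the Bergman kernel of the tube $T_K:=\R^n+\sqrt{-1}\,\inte K$.
Nazarov \cite{Naz} derived the Bourgain--Milman inequality from a lower bound
for $|K|^2\B_{T_K}(0,0)$. B\l{}ocki \cite{Blo} conjectured that among
symmetric bodies this quantity is smallest for the cube, and the corresponding
conjecture for general bodies and the simplex was made in \cite{MR22}. Set
\[
\Delta:=\co\{e_1,e_2,-e_1-e_2\}\subset\R^2,
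\]
where $\co$ stands for convex hull. In the plane both conjectures were
settled in \cite{MR24}:

\begin{theorem}\label{BlockiSym}
Every symmetric convex body $K\subset\R^2$ satisfies
$|K|^2\B_{T_K}(0,0)\ge\pi^2/16$.
\end{theorem}

\begin{theorem}\label{BlockiGen}
Every convex body $K\subset\R^2$ with $0\in\inte K$ satisfies
\[
|K|^2\B_{T_K}(0,0)\ge\inf_{z\in\inte\Delta}|\Delta|^2\B_{T_{\Delta-z}}(0,0).
\]
\end{theorem}

\subsection{\texorpdfstring{The $L^p$-Mahler conjectures}{The Lp-Mahler conjectures}}

For $p\in(0,\infty)$, Berndtsson--Mastrantonis--Rubinstein \cite{BMR} define
the \textit{$L^p$-Mahler volume} of a convex body $K\subset\R^n$ by
\begin{equation}\label{MpDef}
\M_p(K):=|K|\int_{\R^n}\Big(\frac1{|K|}\int_Ke^{p\langle x,y\rangle}dx\Big)^{-1/p}dy
\in(0,\infty].
\end{equation}
It is an analogue of the classical Mahler volume $n!|K||K^\circ|$, which
corresponds to $p=\infty$. They conjectured that $\M_p$ is minimized by a
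suitably placed simplex, and by the cube among symmetric bodies. The main
theorems of \cite{MR24}, which we reprove, are the case $n=2$.

\begin{theorem}\label{MainSym}
If $p\in(0,\infty)$ and $K\subset\R^2$ is a symmetric convex body, then
$\M_p(K)\ge\M_p([-1,1]^2)$.
\end{theorem}

\begin{theorem}\label{MainGen}
If $p\in(0,\infty)$ and $K\subset\R^2$ is a convex body, then
$\M_p(K)\ge\inf_{z\in\Delta}\M_p(\Delta-z)$.
\end{theorem}

Theorems \ref{BlockiSym}--\ref{BlockiGen} are the case $p=1$. Indeed, the
classical formula for the Bergman kernel of a tube \cite{Rot,Hsin} gives, for
$0\in\inte K$,
\[
|K|^2\B_{T_K}(0,0)
=\frac{|K|^2}{(2\pi)^n}\int_{\R^n}\frac{dy}{\int_Ke^{-2\langle x,y\rangle}dx}
=\frac{\M_1(K)}{(4\pi)^n},
\]
and $\M_1([-1,1]^2)=\big(2\int_\R y\,dy/\sinh y\big)^2=\pi^4$.

Uniqueness of the minimizers was conjectured in \cite[\S1.3]{BMR} and left
open in \cite{MR24}. With a little more work our proof gives it.

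\begin{theorem}\label{EqThm}
Equality holds in Theorem \ref{MainSym} exactly for parallelograms, and in
Theorem \ref{MainGen} exactly for triangles with barycenter at the origin.
\end{theorem}

\subsection{Ideas from the proofs}

Mahler \cite{Mah} treated $p=\infty$ by removing the vertices of a polygon
one at a time, sliding a vertex parallel to the chord that joins its
neighbors. Campi--Gronchi \cite{CG} showed that the reciprocal of the volume
of the polar is convex along shadow systems of symmetric bodies, a class of
motions that includes sliding. Meyer--Reisner \cite{MeRe} removed the
symmetry assumption. They cut the polar into two halves, with volumes $I_+$
and $I_-$, and translate the bodies so as to balance the ratios $I_+/I_-$.

The proof in \cite{MR24} carries this scheme over to finite $p$. It writes
$\M_p$ in terms of the gauge of an $L^p$-polar body. It then integrates
explicitly over the moving triangle, and applies a theorem of Ball and the
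Borell--Brascamp--Lieb inequality to conclude that $1/I_\pm$ are convex.
Balancing requires estimates for $I_\pm$ as the origin reaches the boundary,
an intermediate value argument in four cases, and the $L^p$-Santal\'o point.
Guo--Wang \cite{GW} later extended the explicit computation to all parallel
chord movements.

We keep the sliding, the translation, and the splitting into two halves, and
make three changes.

\begin{itemize}
\item \textit{Separation replaces balancing.} Regard the translation $s$ and
the sliding $t$ as independent parameters. The pairs $(s,t)$ at which $I_+$
exceeds its initial value form an open convex set, and likewise for $I_-$.
Some ray from the origin misses both sets, and we move along it until a
vertex disappears.

\item \textit{No $L^p$-polar body is used.} Sliding shifts each horizontal
line rigidly. Hence the integrands in \eqref{MpDef}, for all $(s,t)$, are
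restrictions of a single log-concave function; see \eqref{LiftEq}. Nothing
has to be integrated explicitly. The convexity of the two sets above then
follows from Pr\'ekopa's theorem and one substitution.

\item \textit{Approximation is from outside.} Monotonicity under inclusion
then takes the place of continuity of $\M_p$.
\end{itemize}

The first change is the main one, and to our knowledge it is new. It means
that the convexity theorem of Meyer--Reisner type in \cite{MR24} is not
needed, and we do not reprove it. The second change adapts known ideas.
Viewing a motion in a space of higher dimension goes back to Shephard
\cite{She}, and Cordero-Erausquin--Fradelizi--Paouris--Pivovarov
\cite[\S3]{CFPP} combined this with Busemann's theorem to study polars of
symmetric shadow systems. Lemma \ref{BusLemma} is a weak form of the
inequality of Busemann and Ball \cite{Bus,Ball}, and we prove it by the
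classical substitution (cf.\ \cite[Lemma 2]{MeRe}).

Proofs of the classical Mahler conjectures have recently been announced in
dimension three \cite{CLXX} and in all dimensions \cite{OAI}. They concern
$p=\infty$ and are not used here.

\subsection{Bourgain conjectures}

Let $\Cov(K)$ be the covariance matrix of the uniform probability measure on
$K$, and let $\calC(K):=|K|^2/\det\Cov(K)$. In the plane $\calC(K)^{-1/4}$ is
the isotropic constant. The planar case of the strong form of Bourgain's
conjectures is due to Bisztriczky--B\"or\"oczky \cite{BB},
Campi--Colesanti--Gronchi \cite{CCG}, and Meckes \cite{Mec}. It is reproved
in \cite{MR24} by a separate computation. We note that it is also the limit
$p\to0$ of Theorems \ref{MainSym}--\ref{MainGen}.

\begin{corollary}\label{IsoCor}
A convex body $K\subset\R^2$ has $\calC(K)\ge\calC(\Delta)=108$. If it is
symmetric, then $\calC(K)\ge\calC([-1,1]^2)=144$.
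\end{corollary}

\medskip\noindent\textbf{Organization.}
Section \ref{PrelimSec} collects three elementary properties of $\M_p$.
Section \ref{SlideSec} describes the motion and proves the convexity
statement that we need (Lemma \ref{KeyLemma}). Theorem \ref{MainSym} is
proved in Section \ref{SymSec} and Theorem \ref{MainGen} in
Section \ref{NonSymSec}. Sections \ref{EqSec} and \ref{IsoSec} contain the
proofs of Theorem \ref{EqThm} and Corollary \ref{IsoCor}.

\section{\texorpdfstring{Elementary properties of $\M_p$}{Elementary properties of Mp}}
\label{PrelimSec}

Fix $p\in(0,\infty)$, and let $D$ be the closed unit disc. For a compact set
$K\subset\R^2$ of positive area, put
\[
L_K(y):=\int_Ke^{p\langle x,y\rangle}dx,\qquad
V(K):=\int_{\R^2}L_K(y)^{-1/p}dy,
\]
so that $\M_p(K)=|K|^{1+1/p}V(K)$.

\begin{claim}\label{BasicClaim}
Let $K\subset\R^2$ be a convex body.

\noindent (i) $\M_p(AK)=\M_p(K)$ for $A\in GL(2,\R)$.

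\noindent (ii) If $0\in\inte K$, then $L_K(y)\ge ce^{c|y|}$ for some $c>0$,
and so $V(K)<\infty$. Otherwise $V(K)=\infty$.

\noindent (iii) There are convex polygons $P^j\supset K$, symmetric if $K$
is, with $|P^j|\to|K|$ and $\limsup_j\M_p(P^j)\le\M_p(K)$.
\end{claim}

\begin{proof}
(i) Since $L_{AK}(y)=|\det A|\,L_K(A^Ty)$, we have
$V(AK)=|\det A|^{-1-1/p}V(K)$.

(ii) If $3\e D\subset K$ and $y\neq0$, then $K$ contains the disc
$2\e y/|y|+\e D$, on which $\langle x,y\rangle\ge\e|y|$. Thus
$L_K(y)\ge\pi\e^2e^{p\e|y|}$. If $0\notin\inte K$, there is $u\ne0$ with
$\langle x,u\rangle\le0$ on $K$. Then $L_K$ is bounded on $D+[0,\infty)u$,
a set of infinite area.

(iii) Take convex polygons $P^j\supset K$ with $|P^j|\to|K|$, and replace
$P^j$ by $P^j\cap(-P^j)$ if $K$ is symmetric. Then $L_{P^j}\ge L_K$, so
$V(P^j)\le V(K)$.
\end{proof}

\section{Mahler sliding coupled with translation}\label{SlideSec}

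\subsection{The motion}

Let $P$ be a convex polygon with $0\in\inte P$ and vertices
$v_1,\dots,v_N$, listed counterclockwise from any starting vertex. We treat
two settings together. In the \textit{general} setting $N\ge4$. In the
\textit{symmetric} setting $P=-P$ and $N\ge6$.

Rotate the coordinates so that $v_1$ and $v_3$ lie on a line $\{x_2=a\}$ and
$v_2$ lies on $\{x_2=b\}$ with $b>a$. The vertices $v_4,\dots,v_N$ lie
strictly below $\{x_2=a\}$. In the symmetric setting $-v_1$ is one of them,
so $a>0$. Define
\[
\beta(x_2):=\frac{(x_2-a)_+}{b-a}\quad\text{(general)},\qquad
\beta(x_2):=\frac{(x_2-a)_+-(-x_2-a)_+}{b-a}\quad\text{(symmetric)},
\]
and, for $t\in\R$,
\[
P_t:=\{x+t\beta(x_2)e_1:\ x\in P\}.
\]
Each horizontal line is shifted rigidly, so $|P_t|=|P|$. The polygon $P_t$ is
obtained from $P$ by moving the apex of the triangle $v_1v_2v_3$ to
$v_2+te_1$. In the symmetric setting the opposite triangle moves oppositely,
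and $P_t=-P_t$.

The sides $v_3v_4$ and $v_Nv_1$ are not horizontal. Their extensions meet
$\{x_2=b\}$ to the left and to the right of $v_2$, at points $v_2+t_-e_1$ and
$v_2+t_+e_1$ with
\[
t_-<0<t_+.
\]
The only angles of $P_t$ that can reach $\pi$ are those at $v_1$ and $v_3$
(and at $-v_1,-v_3$ in the symmetric setting). The angle at $v_1$ is at most
$\pi$ for $t\le t_+$, and the angle at $v_3$ is at most $\pi$ for $t\ge t_-$,
with equality at $t_+$ and $t_-$ respectively. Hence \textit{$P_{t_-}$ and
$P_{t_+}$ are convex polygons with fewer vertices than $P$.}

Theorems \ref{MainSym}--\ref{MainGen} will follow by induction from the next
two statements.

\begin{proposition}\label{SymProp}
In the symmetric setting, $\M_p(P_t)\le\M_p(P)$ for some $t\in\{t_-,t_+\}$.
\end{proposition}

\begin{proposition}\label{GenProp}
In the general setting, $\M_p(P_t+se_1)\le\M_p(P)$ for some
$t\in\{t_-,t_+\}$ and some $s\in\R$.
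\end{proposition}

\subsection{The two half-plane integrals}

For every $q=(s,t)\in\R^2$ write $P(q):=P_t+se_1$, whether or not this set is
convex, and put
\[
I_\pm(q):=\int_{\{\pm y_1>0\}}L_{P(q)}(y)^{-1/p}dy\in(0,\infty].
\]
Then $V(P(q))=I_+(q)+I_-(q)$, and $I_\pm(0)<\infty$ by
Claim \ref{BasicClaim}(ii).

\begin{lemma}\label{KeyLemma}
The sets $U_\pm:=\{q\in\R^2:I_\pm(q)>I_\pm(0)\}$ are open and convex.
\end{lemma}

We use Pr\'ekopa's theorem \cite{Pre} in the following form: \textit{if
$f:\R^m\times\R\to(0,\infty)$ is log-concave and $\int_\R f(\xi,\eta)\,d\eta$
is finite for every $\xi$, then this integral is a log-concave function of
$\xi$.} We also use the next lemma, which is proved in \S\ref{BusSec}.

\begin{lemma}\label{BusLemma}
Let $g:\R\times\R^k\to(0,\infty)$ be log-concave and set
$I(q):=\int_0^\infty g(r,rq)\,dr\in(0,\infty]$. For every $c>0$, the set
$\{q\in\R^k:I(q)>c\}$ is open and convex.
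\end{lemma}

\begin{proof}[Proof of Lemma \ref{KeyLemma}]
For $y,w\in\R^2$ let
\[
f(y,w):=\Big(\int_Pe^{p(\langle x,y\rangle+w_1+w_2\beta(x_2))}dx\Big)^{-1/p}.
\]
The exponent is linear in $(y,w)$, so $f$ is log-concave by H\"older's
inequality. The map $x\mapsto x+(s+t\beta(x_2))e_1$ preserves area and sends
$P$ onto $P(q)$. Therefore
\begin{equation}\label{LiftEq}
L_{P(q)}(y)^{-1/p}=f(y,y_1q).
\end{equation}
Since $\beta(x_2)$ is bounded on $P$, there is $M$ with
$f(y,w)\le e^{M|w|}L_P(y)^{-1/p}$. By Claim \ref{BasicClaim}(ii),
\[
g(r,w):=\int_\R f\big((r,y_2),w\big)\,dy_2
\]
is finite, and by Pr\'ekopa's theorem it is log-concave. By \eqref{LiftEq},
$I_\pm(q)=\int_0^\infty g(\pm r,\pm rq)\,dr$. Apply Lemma \ref{BusLemma} to
$g(r,w)$ and to $g(-r,-w)$.
\end{proof}

\subsection{The Busemann--Ball substitution}\label{BusSec}

\begin{proof}[Proof of Lemma \ref{BusLemma}]
A positive, finite, log-concave function on $\R^{1+k}$ is continuous, so the
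set is open by Fatou's lemma. Let $q_0,q_1$ belong to it, and choose $m$ with
$c<m<\min\{I(q_0),I(q_1)\}$. For $u\in(0,m)$ and $i=0,1$, define $r_i(u)>0$ by
\[
\int_0^{r_i(u)}g(r,rq_i)\,dr=u,\qquad\text{so that}\qquad
r_i'\,g(r_i,r_iq_i)=1.
\]
Let $q=\lambda_0q_0+\lambda_1q_1$, where $\lambda_i>0$ and
$\lambda_0+\lambda_1=1$. Define functions $\rho,\alpha_0,\alpha_1$ of $u$ by
\[
\frac1\rho=\frac{\lambda_0}{r_0}+\frac{\lambda_1}{r_1},\qquad
\alpha_i=\frac{\lambda_i\rho}{r_i}.
\]
Then $\alpha_0+\alpha_1=1$, and
\[
(\rho,\rho q)=\sum_i\alpha_i\,(r_i,r_iq_i),\qquad
\rho'=\sum_i\alpha_i\,\frac{\rho}{r_i}\,r_i'>0.
\]
By log-concavity and two applications of the weighted AM--GM inequality,
\[
\rho'\,g(\rho,\rho q)
\ge\prod_i\Big(\frac\rho{r_i}\,r_i'\,g(r_i,r_iq_i)\Big)^{\alpha_i}
=\prod_i\Big(\frac{r_i}\rho\Big)^{-\alpha_i}
\ge\Big(\sum_i\alpha_i\frac{r_i}\rho\Big)^{-1}=1.
\]
Hence $I(q)\ge\int_0^mg(\rho,\rho q)\,\rho'\,du\ge m>c$.
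\end{proof}

\section{\texorpdfstring{The lower bound with symmetry}{The lower bound with symmetry}}
\label{SymSec}

\begin{proof}[Proof of Proposition \ref{SymProp}]
The convex set $U_+$ does not contain the origin, so it cannot contain both
$(0,t_-)$ and $(0,t_+)$. Choose $t\in\{t_-,t_+\}$ with $(0,t)\notin U_+$.
The function $L_{P_t}$ is even, as is $L_P$, so
$V(P_t)=2I_+(0,t)\le2I_+(0,0)=V(P)$. Finally, $|P_t|=|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSym}]
By Claim \ref{BasicClaim}(iii) we may assume that $K$ is a symmetric polygon.
Apply Proposition \ref{SymProp} until four vertices remain. The result is a
linear image of $[-1,1]^2$, and Claim \ref{BasicClaim}(i) completes the
proof.
\end{proof}

\section{The lower bound in general}\label{NonSymSec}

\begin{proof}[Proof of Proposition \ref{GenProp}]
The sets $U_\pm$ are open and convex and do not contain the origin. Hence
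there are linear forms $\ell_\pm$ on $\R^2$ with $U_\pm\subset\{\ell_\pm>0\}$.
Choose $d\neq0$ with $\ell_+(d)=0$. After replacing $d$ by $-d$ if necessary,
$\ell_-(d)\le0$. The ray $\{\tau d:\tau\ge0\}$ then misses both $U_+$ and
$U_-$, so
\[
V(P(\tau d))=I_+(\tau d)+I_-(\tau d)\le V(P)<\infty
\qquad\text{for all }\tau\ge0.
\]
If $d=(\sigma,0)$, then $P(\tau d)=P+\tau\sigma e_1$ does not contain the
origin for large $\tau$, which contradicts Claim \ref{BasicClaim}(ii). So the
second coordinate of $d$ is non-zero, and the ray contains a point $(s,t)$
with $t\in\{t_-,t_+\}$. There $V(P_t+se_1)\le V(P)$ and $|P_t+se_1|=|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainGen}]
By Claim \ref{BasicClaim}(ii)--(iii) we may assume that $K$ is a polygon with
$0\in\inte K$. Apply Proposition \ref{GenProp} until three vertices remain.
This is possible because $\M_p$ stays finite, so that the origin is interior
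to each successive polygon. The final triangle contains the origin, so it is
a linear image of $\Delta-z$ for some $z\in\Delta$.
Claim \ref{BasicClaim}(i) completes the proof.
\end{proof}

\section{The equality cases}\label{EqSec}

We first locate the best translate of $\Delta$. We then show that sliding
strictly decreases $\M_p$, which settles Theorem \ref{EqThm} for polygons.
To reach general bodies, we always slide the vertex that cuts off the least
area.

\subsection{Equality for polygons}

\begin{claim}\label{TriClaim}
$\M_p(\Delta-z)>\M_p(\Delta)$ for every $z\ne0$.
\end{claim}

\begin{proof}
Let $A$ be the linear map that permutes the vertices of $\Delta$ cyclically.
Then $z+Az+A^2z=0$, and the three bodies $\Delta-A^iz$ have the same value of
$V$. Since $L_{\Delta-z}(y)=e^{-p\langle z,y\rangle}L_\Delta(y)$,
\[
V(\Delta-z)=\int_{\R^2}\frac13\sum_{i=0}^2e^{\langle A^iz,y\rangle}\,
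L_\Delta(y)^{-1/p}dy>V(\Delta).
\]
The last step is the AM--GM inequality, which is strict when
$\langle z,y\rangle\ne0$.
\end{proof}

\begin{lemma}\label{StrictLemma}
Propositions \ref{SymProp}--\ref{GenProp} hold with strict inequality.
\end{lemma}

\begin{proof}
In either setting there is $q=(s,t)$ with $t\in\{t_-,t_+\}$ such that the
segment $[0,q]$ misses $U_+\cup U_-$, and $s=0$ in the symmetric setting. In
the general setting this was shown in Section \ref{NonSymSec}. In the
symmetric setting $U_+$ and $U_-$ meet $\{s=0\}$ in the same interval, and
this interval omits the origin. It suffices to show that $I_+(q)<I_+(0)$.

With $f$ as in \eqref{LiftEq}, put $F(y,\omega):=f(y,\omega q)$ for
$(y,\omega)\in\R^2\times\R$. The Hessian of $-\log F$ is $p$ times the
covariance matrix of $(x_1,x_2,s+t\beta(x_2))$ under a probability measure
with positive density on $P$. It is positive definite, because $t\neq0$ and
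$\beta(x_2)$ is not affine on $P$.

Take a smooth compactly supported $\psi\ge0$ on $\R^3$ that is positive at
$(1,0,\frac12)$ and vanishes on the planes $\{\omega=0\}$ and
$\{\omega=y_1\}$. For small $\e>0$ the function $Fe^{-\e\psi}$ is still
log-concave. Let
\[
J(\tau):=\int_{\{y_1>0\}}(Fe^{-\e\psi})(y,\tau y_1)\,dy.
\]
Then $J(0)=I_+(0)$ and $J(1)=I_+(q)$, while
$J(\frac12)<I_+(q/2)\le I_+(0)<\infty$. By Pr\'ekopa's theorem and
Lemma \ref{BusLemma}, $\min\{J(0),J(1)\}\le J(\frac12)$. Hence
$I_+(q)<I_+(0)$.
\end{proof}

Consequently, a polygon that gives equality in Theorem \ref{MainGen} is a
triangle, and one that gives equality in Theorem \ref{MainSym} is a
parallelogram.

\subsection{Proof of Theorem \ref{EqThm}}

The following estimate goes back to R\'enyi--Sulanke \cite{RS}.

\begin{claim}\label{EarClaim}
Every convex $N$-gon $P$ has three consecutive vertices that span a triangle
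of area at most $16\pi^2|P|/N^3$.
\end{claim}

\begin{proof}
The statement is affine invariant, so by John's theorem we may assume
$D\subset P\subset2D$. Then $|P|\ge\pi$, the side lengths $l_i$ have sum at
most $4\pi$, and the exterior angles $\gamma_i$ have sum $2\pi$. The $i$th
triangle has area at most $\frac12l_il_{i+1}\gamma_i$. By the AM--GM
inequality, the geometric mean of these $N$ numbers is at most
$\frac12(4\pi/N)^2(2\pi/N)=16\pi^3/N^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EqThm}]
The bodies listed give equality by Claims \ref{BasicClaim}(i) and
\ref{TriClaim}. Conversely, let $K$ give equality in Theorem \ref{MainGen},
and scale so that $|K|=1$. The symmetric case is the same, with symmetric
polygons throughout and no translations.

First, the convex bodies $Q$ with $|Q|\le2$ and $|Q\cap K|\ge\frac12$ lie in
one bounded set. Indeed, let $W$ be the width of $Q$ perpendicular to a
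diameter. Then $\frac12W\diam Q\le|Q|\le2$ and
$\frac12\le|Q\cap K|\le W\diam K$, so $\diam Q\le8\diam K$.

Take $P^j\supset K$ as in Claim \ref{BasicClaim}(iii), with $|P^j|\le2$, and
fix a large integer $k$. Starting from $P^j$, apply
Proposition \ref{GenProp} until at most $k$ vertices remain, each time with
$v_1,v_2,v_3$ as in Claim \ref{EarClaim}. Recording the translations
separately, we obtain a polygon $Q^j$, produced by sliding alone, and a point
$z_j\in Q^j$ such that
\[
|Q^j|=|P^j|,\qquad \M_p(Q^j-z_j)\le\M_p(P^j).
\]
A step performed on an $N$-gon removes and adds at most four triangles in
all, each of area at most $32\pi^2/N^3$. Summing over $N>k$ bounds the area
of the symmetric difference:
\[
|Q^j\mathbin{\triangle}P^j|\le64\pi^2/k^2.
\]
As $k$ is large, $|Q^j\cap K|\ge\frac12$, so the $Q^j$ are uniformly bounded.
Along a subsequence their vertices and the points $z_j$ converge. We obtain a
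convex polygon $Q_k$ of area $1$ and a point $z$ with
$L_{Q^j-z_j}\to L_{Q_k-z}$ pointwise. Fatou's lemma gives
$\M_p(Q_k-z)\le\M_p(K)$. So $Q_k-z$ gives equality too, and $Q_k$ is a
triangle (in the symmetric case, a parallelogram). Moreover
$|Q_k\mathbin{\triangle}K|\le64\pi^2/k^2$.

Now let $k\to\infty$. The $Q_k$ are uniformly bounded, so their vertices
converge along a subsequence, and the convex hull of the limits is $K$. Thus
$K$ is a triangle (a parallelogram). In the first case its barycenter is the
origin by Claims \ref{BasicClaim}(i) and \ref{TriClaim}.
\end{proof}

\section{The isotropic constant as a limit}\label{IsoSec}

\begin{proof}[Proof of Corollary \ref{IsoCor}]
Since $\calC$ is translation invariant, we may place the barycenter of $K$ at
the origin. The function
$\Lambda(y):=\log\big(|K|^{-1}\int_Ke^{\langle x,y\rangle}dx\big)$ has
positive definite Hessian everywhere, with $\Lambda(0)=0$,
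$\nabla\Lambda(0)=0$, and $\nabla^2\Lambda(0)=\Cov(K)$. Hence
$\Lambda(y)\ge c\min\{|y|^2,|y|\}$ for some $c>0$. For $p\le1$ the same lower
bound holds for $\Lambda(\sqrt p\,y)/p$. Rescaling \eqref{MpDef} and using
dominated convergence as $p\to0$,
\[
p\,\M_p(K)=|K|\int_{\R^2}e^{-\Lambda(\sqrt p\,y)/p}dy
\longrightarrow|K|\int_{\R^2}e^{-\frac12\langle\Cov(K)y,y\rangle}dy
=2\pi\sqrt{\calC(K)}.
\]
Apply this to both sides of $\M_p(K)\ge\M_p(\Delta)$
(Theorem \ref{MainGen} and Claim \ref{TriClaim}), and to both sides of
Theorem \ref{MainSym}. The constants follow from $|\Delta|=3/2$,
$\det\Cov(\Delta)=1/48$, and $\det\Cov([-1,1]^2)=1/9$.
\end{proof}

\end{document}
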